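\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\epfl}{epfl}
\DeclareMathOperator{\cocat}{cocat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Shat}{\widehat{S}}

\begin{document}

\title{Central extensions of infinite loop spaces and homotopy nilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a central extension of one infinite loop space by another need not be homotopy nilpotent in the sense of Biedermann and Dwyer. The loop space of the fibre of $QS^3\to Q(QS^3/S^3)$ is an example, and there are examples with any prescribed finite number of deloopings. We also show that the nilpotence class and the length of a shortest central series remain different after localization. At a prime $p$, a series of length $t$ can produce class at least $p^{t-1}$. Rationally it can produce class at least $2t-2$.
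\end{abstract}

\maketitle

\section*{Introduction}

The question behind this paper is whether the nilpotence class of a loop space can be read off from a central series. A discrete group satisfies the laws of the free nilpotent groups of class $n$ exactly when it can be built by $n$ central extensions. Both conditions have homotopical versions, in which infinite loop spaces take the place of abelian groups.

The first version is due to Biedermann and Dwyer \cite{BD}. They use the Goodwillie tower of the identity as a lower central series, and so define the class $\nil(\Omega X)$ of a loop space. The second is due to Costoya, Scherer and Viruel \cite{CSV}. They count the principal fibrations, classified by maps to infinite loop spaces, that are needed to build $X$, and call this number $\epfl(X)$.\footnote{The letters stand for `extension by principal fibrations length'.} They prove that
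\[ \nil_{BG}(\Omega X)\le\cocat(X)\le\epfl(X)\le\nil(\Omega X), \]
where the first two terms are the class of Berstein and Ganea \cite{BG} and Ganea's inductive cocategory. Related comparisons with Whitehead products and with Hopkins's cocategory were made by Chorny and Scherer \cite{CS} and by Eldred \cite{El}. The classical invariants on the left do not distinguish H-spaces from infinite loop spaces, so they cannot agree with the other two. The last inequality, on the other hand, is the one that the analogy with groups suggests should be an equality. We know of no earlier example in which it is strict.

We prove that it is strict in the strongest possible way: there is a $2$-connected space $X$ of finite type with
\[ \epfl(X)=2,\qquad \nil(\Omega X)=\infty. \]
Homotopy nilpotent groups are therefore not closed under central extensions. The space $X$ can be chosen to be a $k$-fold loop space for any given $k$, so that its classical invariants equal $1$. Localization does not restore the equality. For each prime $p$ and each $t\ge2$ we find a $p$-local space of length $t$ and class at least $p^{t-1}$. We also find a rational space of length at most $t$ and class at least $2t-2$.

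The main argument sets two properties of $S^3$ against each other. By work of Arone and Mahowald \cite{AM}, the $n$th stage of its $p$-local Goodwillie tower is built by only about $\log_p n$ central extensions. By the theorems of Miller \cite{Mi} and McGibbon \cite{Mc}, a space built from finitely many simply connected infinite loop spaces has no essential map to the $p$-completed sphere. We use the second property to show that a certain tower of central extensions under $S^3$ can never be shortened. The first then converts this into an exponential lower bound on the class.

\subsection*{Outline of the paper}
Section~\ref{sec:defs} gives the two definitions and lists what we need about the Goodwillie tower. In Section~\ref{sec:ext} we turn a bound on the class into an extension property for maps (Proposition~\ref{prop:extend}). All our lower bounds come from this.

In Section~\ref{sec:tower} we construct the tower of central extensions and prove that it cannot be shortened (Proposition~\ref{prop:short}). The main result, Theorem~\ref{thm:main}, follows in Section~\ref{sec:main}, where we also find spaces whose class is exactly $p^s$ and whose length is at most $s+1$.

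The last two sections are independent of each other. Section~\ref{sec:loops} uses $v_1$-periodic homotopy groups to produce examples among iterated loop spaces (Theorem~\ref{thm:loops}). Section~\ref{sec:rational} treats rational spaces (Theorem~\ref{thm:rational}).

\subsection*{Future work}
Apart from Proposition~\ref{prop:exact} and Theorem~\ref{thm:loops}, our localized results are lower bounds for the class and not exact calculations. We do not settle the following questions.
\begin{itemize}
\item Does the equality in Proposition~\ref{prop:exact} hold for every $s$?
\item Can the bound $p^{t-1}$ be reached by $k$-fold loop spaces when $t>2$?
\item Can the class of a rational space exceed twice its length?
\end{itemize}

\section{Two measures of nilpotence}\label{sec:defs}

In this section we fix notation and recall the definitions. Spaces and maps are based, and all fibres, quotients, limits and colimits are meant in the homotopical sense. We write $Q=\Omega^\infty\Sigma^\infty$. A map $f\colon W\to X$ \emph{extends over} $i\colon W\to Y$ if $f\simeq gi$ for some $g\colon Y\to X$. When $i$ is understood we say that $f$ extends over $Y$.

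Let $P_n$ be the $n$-excisive approximation to the identity functor, so that $P_0=\ast$ and $P_1=Q$.

\begin{prop}[Goodwillie \cite{G2,G3}, Johnson \cite{Jo}, Arone--Mahowald \cite{AM}]\label{prop:calculus}\leavevmode
\begin{enumerate}
\item There are natural fibre sequences
\[ P_nW\to P_{n-1}W\to\Omega^\infty\Sigma\,\mathbb{D}_nW,\qquad \mathbb{D}_nW=(\partial_n\wedge W^{\wedge n})_{h\Sigma_n}, \]
where the underlying spectrum of $\partial_n$ is a finite wedge of copies of $S^{1-n}$.
\item If $W$ is $c$-connected with $c\ge1$, then $W\to P_nW$ is $((n+1)c+1)$-connected.
\item If $W$ is an odd-dimensional sphere and $n$ is not a power of the prime $p$, then $(\mathbb{D}_nW)_{(p)}$ is contractible.
\end{enumerate}
\end{prop}

Biedermann and Dwyer \cite{BD} construct simplicial algebraic theories $\mathcal{P}_n$, each receiving a map from the theory of loop spaces. By a $\mathcal{P}_n$-algebra we always mean a homotopy algebra. We need two properties of their construction.
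\begin{itemize}
\item[(N1)] Naturally in the finite based set $K$, the free $\mathcal{P}_n$-algebra on $K$ has underlying loop space $\Omega P_n\Sigma K$. The map to it from the free loop object $\Omega\Sigma K$ is obtained by looping $\Sigma K\to P_n\Sigma K$.
\item[(N2)] If $F$ is an $n$-excisive functor from finite based complexes to based spaces, then each loop space $\Omega F(K)$ underlies a $\mathcal{P}_n$-algebra.
\end{itemize}

\begin{definition}[Class]
For a connected space $X$, the \emph{class} $\nil(\Omega X)$ is the least $n$ such that $\Omega X$ is equivalent, as a loop space, to a $\mathcal{P}_n$-algebra. It is $\infty$ if there is no such $n$. If the class is finite, $\Omega X$ is called \emph{homotopy nilpotent}.
\end{definition}

\begin{definition}[Length]
The \emph{length} $\epfl(X)$ is the least $t$ for which there is a tower
\[ X\simeq X_t\to X_{t-1}\to\dots\to X_0=\ast \]
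in which each $X_{i+1}$ is the fibre of a map $X_i\to\Omega^\infty E_i$, for some spectrum $E_i$. We think of $\Omega X_{i+1}$ as a central extension of $\Omega X_i$.
\end{definition}

\begin{remark}\label{rem:length}
The spaces of length at most $1$ are the infinite loop spaces. Looping a tower shows that $\epfl(\Omega X)\le\epfl(X)$.
\end{remark}

\begin{example}\label{ex:Z}
Fix a prime $p$ and put
\[ Z_s:=(P_{p^s}S^3)_{(p)}. \]
By Proposition~\ref{prop:calculus}, $(P_nS^3)_{(p)}\simeq Z_s$ whenever $p^s\le n<p^{s+1}$. Moreover $Z_0=(QS^3)_{(p)}$, and $Z_s$ is the fibre of a map from $Z_{s-1}$ to an infinite loop space. Hence $\epfl(Z_s)\le s+1$.
\end{example}

\section{Maps into spaces of bounded class}\label{sec:ext}

A homomorphism from a free group to a group of class $n$ factors through the corresponding free nilpotent group. In this section we record the homotopical form of this statement.

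\begin{prop}\label{prop:extend}
Suppose that $\nil(\Omega X)\le n$. Then for any space $K$, every map $\Sigma K\to X$ extends over $P_n\Sigma K$.
\end{prop}
\begin{proof}
We first check, by induction on $k$, that $K\mapsto P_k\Sigma K$ takes connected values and preserves sifted colimits. The functor $K\mapsto\mathbb{D}_k\Sigma K$ preserves sifted colimits, and its values are $0$-connected spectra by Proposition~\ref{prop:calculus}(1). On connective spectra $\Omega^\infty$ also preserves sifted colimits. Now consider the fibre sequence
\[ \Omega^\infty\mathbb{D}_k\Sigma K\to P_k\Sigma K\to P_{k-1}\Sigma K. \]
A sifted colimit of fibre sequences with connected bases is a fibre sequence, and this gives the inductive step. For the same reason, $\Omega P_k\Sigma$ and $\Omega\Sigma$ preserve sifted colimits.

We may assume that $n=\nil(\Omega X)$. Let $T(K)$ be the underlying loop space of the free $\mathcal{P}_n$-algebra on $K$. Sifted colimits of algebras are formed on underlying spaces, so $T$ preserves them too. Based spaces are freely generated under sifted colimits by finite based sets. Therefore (N1) identifies $\Omega\Sigma K\to T(K)$ with $\Omega\Sigma K\to\Omega P_n\Sigma K$ for every $K$.

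Given $f\colon\Sigma K\to X$, the adjoint $K\to\Omega X$ extends to a map of $\mathcal{P}_n$-algebras, and hence to a loop map $\Omega P_n\Sigma K\to\Omega X$. Its restriction to $\Omega\Sigma K$ is $\Omega f$, since a loop map out of $\Omega\Sigma K$ is determined on $K$. Delooping gives the extension.
\end{proof}

\begin{cor}\label{cor:extend}
Let $X$ be simply connected, and suppose that $\nil(\Omega X)<p^s$ for a prime $p$ and some $s\ge1$. Then for every map $S^3\to X$, the composite $S^3\to X_{(p)}$ extends over $Z_{s-1}$. In particular it factors through a space of length at most $s$.
\end{cor}
\begin{proof}
Extend the map over $P_{p^s-1}S^3$, localize at $p$, and apply Example~\ref{ex:Z}.
\end{proof}

\begin{example}
Let $p$ be odd and let $X$ be the $(4p-3)$rd Postnikov section of $S^3_{(p)}$. Its nonzero homotopy groups lie in degrees $3$, $2p$ and $4p-3$, and the first two are stable \cite{To}. So $X$ is the fibre of a $k$-invariant defined on a Postnikov section of $Z_0$, and $\epfl(X)\le2$. However, $\pi_{4p-3}Z_0=0$, so $S^3\to X$ does not extend over $Z_0$. Thus $\nil(\Omega X)\ge p$.
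\end{example}

To go further in this way we would need control of increasingly unstable homotopy classes. The next section avoids such calculations.

\section{Towers of central extensions under a space}\label{sec:tower}

In this section we construct, for a space $W$, a space of length at most $t$ over which every map from $W$ to a space of length at most $t$ extends. The construction is a relative completion tower of the kind studied by Dror Farjoun \cite{DF}, formed with respect to stable homotopy.

\begin{definition}[The spaces $Y_t$]
We define spaces $Y_t=Y_t(W)$ and maps $i_t\colon W\to Y_t$ inductively. Put $Y_0=\ast$. Given $i_t$, let $C_t$ be its cofibre and set
\[ Y_{t+1}:=\fib(Y_t\to C_t\to QC_t). \]
The canonical nullhomotopy of $W\to C_t$ determines a lift $i_{t+1}$ of $i_t$. We write $\pi\colon Y_{t+1}\to Y_t$ for the projection.
\end{definition}

By construction $\epfl(Y_t)\le t$. The first two stages are
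\[ Y_1\simeq QW,\qquad Y_2\simeq\fib\bigl(QW\to Q(QW/W)\bigr). \]

\begin{lemma}\label{lem:conn}
Let $W$ be $c$-connected and of finite type, with $c\ge1$. Then each $Y_t$ is $c$-connected and of finite type, and the fibre of each $\pi$ is a $c$-connected infinite loop space.
\end{lemma}
\begin{proof}
We show by induction that the fibre $F_t$ of $i_t$ is $c$-connected. This holds for $F_0=W$. If it holds for $F_t$, then $Y_t$ is $c$-connected and $C_t$ is $(c+1)$-connected. So the fibre $\Omega QC_t$ of $\pi$ is $c$-connected.

The space $F_{t+1}$ is the fibre of the natural map $F_t\to\Omega QC_t$. On $\pi_{c+1}$ this map is the relative Hurewicz isomorphism $\pi_{c+2}(Y_t,W)\to H_{c+2}(Y_t,W)$. Hence $F_{t+1}$ is $c$-connected. Finite type is preserved at each step because all the spaces involved are simply connected.
\end{proof}

\begin{lemma}\label{lem:versal}
If $\epfl(X)\le t$, then every map $f\colon W\to X$ extends over $Y_t$.
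\end{lemma}
\begin{proof}
The case $t=0$ is trivial. For $t\ge1$, write $X$ as the fibre of $\kappa\colon X'\to\Omega^\infty E$ with $\epfl(X')\le t-1$. Then $f$ consists of a map $f'\colon W\to X'$ and a nullhomotopy of $\kappa f'$. By induction we can choose $g'\colon Y_{t-1}\to X'$ together with a homotopy $g'i_{t-1}\simeq f'$.

The resulting nullhomotopy of $\kappa g'i_{t-1}$ determines a factorization of $\kappa g'$ through $C_{t-1}$. This extends over $QC_{t-1}$, because the target is an infinite loop space. We obtain a commutative square
\[ \begin{array}{ccc}
Y_{t-1}&\longrightarrow&QC_{t-1}\\
{\scriptstyle g'}\big\downarrow\ \ &&\big\downarrow\\
X'&\stackrel{\kappa}{\longrightarrow}&\Omega^\infty E
\end{array} \]
which carries the canonical nullhomotopy on $W$ to the given one. The induced map of horizontal fibres $g\colon Y_t\to X$ therefore satisfies $gi_t\simeq f$.
\end{proof}

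\begin{lemma}\label{lem:homology}
With any coefficients, the image of $\pi_*\colon H_*(Y_{t+1})\to H_*(Y_t)$ is contained in the image of $H_*(W)$.
\end{lemma}
\begin{proof}
The composite $Y_{t+1}\to C_t\to QC_t$ is null. So $Y_{t+1}\to C_t$ is stably null and vanishes on reduced homology. The claim follows from the exact sequence of the cofibration $W\to Y_t\to C_t$.
\end{proof}

We now take $W=S^3$. Fix a prime $p$ and write $\Shat$ for the $p$-completion of $S^3$.

\begin{lemma}\label{lem:null}
Suppose that $Y$ is built from a point by finitely many fibrations whose fibres are simply connected infinite loop spaces. Then the based mapping space $\Map_*(Y,\Shat)$ is contractible.
\end{lemma}
\begin{proof}
Miller's theorem \cite{Mi} says that $\Map_*(B\Z/p,\Shat)$ is contractible, so $\Shat$ is $B\Z/p$-null. McGibbon's theorem \cite{Mc} says that if $A$ is a connected infinite loop space with torsion fundamental group, then the $B\Z/p$-nullification of $A$ has contractible $p$-completion. It follows that $\Map_*(A,\Shat)$ is contractible for every simply connected infinite loop space $A$.

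Let $Y\to Y'$ be a fibration over a connected base with such a fibre $A$. The inclusion of constant maps $\Shat\to\Map(A,\Shat)$ is an equivalence. Taking the limit over $Y'$ shows that $\Map(Y',\Shat)\to\Map(Y,\Shat)$ is an equivalence. The lemma follows by induction.
\end{proof}

The following is the key step of the paper.

\begin{prop}\label{prop:short}
Let $Y_t=Y_t(S^3)$ with $t\ge1$. The map $S^3\to(Y_t)_{(p)}$ does not factor through any space of length less than $t$.
\end{prop}
\begin{proof}
For $t=1$ this says that $S^3\to(QS^3)_{(p)}$ is essential. So let $t\ge2$ and suppose that there is such a factorization. Write $Y=(Y_{t-1})_{(p)}$, and let $i\colon S^3\to Y$ be the natural map. By Lemma~\ref{lem:versal}, the map $S^3\to(Y_t)_{(p)}$ extends over $Y_{t-1}$, and hence over $Y$. Call the extension $r$, and put
\[ \phi:=\pi_{(p)}\circ r\colon Y\to Y. \]
Then $\phi i\simeq i$.

Consider homology with $\mathbb{F}_p$ coefficients. The map $i_*$ is injective, as we see by projecting to $(QS^3)_{(p)}$. The map $\phi_*$ is the identity on the image of $i_*$, and by Lemma~\ref{lem:homology} it takes values in that image. Thus, if $T$ is the mapping telescope of $\phi$, the composite $S^3\to Y\to T$ is a mod $p$ homology isomorphism. Since $\Shat$ is local with respect to such maps,
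\[ \Map_*(S^3,\Shat)\simeq\Map_*(T,\Shat)\simeq\lim_{\phi^*}\Map_*(Y,\Shat). \]
The right-hand side is contractible by Lemmas~\ref{lem:conn} and~\ref{lem:null}. This contradicts $\pi_3\Shat\ne0$.
\end{proof}

\section{Application to homotopy nilpotence}\label{sec:main}

We can now compare Proposition~\ref{prop:short} with Corollary~\ref{cor:extend}.

\begin{thm}\label{thm:main}
Let $t\ge2$. The space $Y_t=Y_t(S^3)$ is $2$-connected and of finite type, and
\[ \epfl(Y_t)=t,\qquad\nil(\Omega Y_t)=\infty. \]
For every prime $p$,
\[ \epfl\bigl((Y_t)_{(p)}\bigr)=t,\qquad\nil\bigl(\Omega(Y_t)_{(p)}\bigr)\ge p^{t-1}. \]
\end{thm}
\begin{proof}
Connectivity and finite type are given by Lemma~\ref{lem:conn}. Fix $p$ and let $X$ be either $Y_t$ or $(Y_t)_{(p)}$. The defining tower, or its localization, shows that $\epfl(X)\le t$. The map $S^3\to(Y_t)_{(p)}$ factors through $X$, so equality holds by Proposition~\ref{prop:short}.

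If $\nil(\Omega X)<p^{t-1}$, then Corollary~\ref{cor:extend} factors the same map through a space of length at most $t-1$. This again contradicts Proposition~\ref{prop:short}. So $\nil(\Omega X)\ge p^{t-1}$. When $X=Y_t$ this holds for all primes $p$, and the class is infinite.
\end{proof}

\begin{cor}
The loop space of the fibre of $QS^3\to Q(QS^3/S^3)$ is a central extension of one infinite loop space by another, and it is not homotopy nilpotent. \qed
\end{cor}

The exponential gap also occurs among spaces whose class we can determine exactly.

\begin{prop}\label{prop:exact}
For every prime $p$, the spaces $Z_s$ of Example~\ref{ex:Z}, which have length at most $s+1$, satisfy $\nil(\Omega Z_s)=p^s$ for infinitely many $s$.
\end{prop}
\begin{proof}
The functor $K\mapsto(P_n\Sigma^3K)_{(p)}$ is $n$-excisive, by induction on $n$ using the localized fibre sequences of Proposition~\ref{prop:calculus}(1). So (N2) gives $\nil(\Omega Z_s)\le p^s$.

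Suppose that the inequality is strict for all $s>s_0$. By Corollary~\ref{cor:extend}, $S^3\to Z_s$ then extends over $Z_{s-1}$ for each such $s$, and hence over $Z_{s_0}$. The connectivity of $S^3_{(p)}\to Z_s$ tends to infinity with $s$. It follows that the map from $S^3$ to each Postnikov section $\tau_{\le m}\Shat$ extends over $Z_{s_0}$.

The sets $[Z_{s_0},\tau_{\le m}\Shat]$ carry natural compact Hausdorff topologies \cite{Su}, and the classes of extensions form an inverse system of nonempty closed subsets. A point of the inverse limit is realized by a map $Z_{s_0}\to\Shat$ that extends $S^3\to\Shat$. This contradicts Lemma~\ref{lem:null}.
\end{proof}

\section{Iterated loop spaces}\label{sec:loops}

One might hope that enough commutativity would force a central extension to be homotopy nilpotent. In this section we show that no finite amount does.

Let $p$ be an odd prime and put $q=2p-2$. Let $\Phi$ be the Bousfield--Kuhn functor from spaces to $K(1)$-local spectra \cite{Bo}. It preserves fibre sequences, inverts the $p$-localization map of a simply connected space, and satisfies $\Phi\Omega^\infty E\simeq L_{K(1)}E$. We use the following calculations. Part (1) is from \cite{AM}, parts (2) and (3) are due to Thompson \cite{Th} (see also \cite{Da}), and part (4) is the classical calculation for the $K(1)$-local sphere.

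\begin{prop}\label{prop:v1}
Let $n,a\ge1$, and let $\nu(a)$ be the $p$-adic valuation of $a$.
\begin{enumerate}
\item The map $\Phi S^{2n+1}\to\Phi P_pS^{2n+1}$ is an equivalence.
\item The functor $\Phi$ sends the fibre of $S^{2n-1}\to\Omega^2S^{2n+1}$ to a shift of the $K(1)$-local mod $p$ Moore spectrum. Each homotopy group of this spectrum has order at most $p$.
\item $\pi_{2n-1+qa}\Phi S^{2n+1}\cong\Z/p^{\min(n,1+\nu(a))}$.
\item $\pi_{qa-2}L_{K(1)}S^0=0$.
\end{enumerate}
\end{prop}

For $j\ge0$ put
\[ V_{j,p}:=\Omega^{2j}(P_pS^{2j+3})_{(p)}. \]
There is a natural map $e\colon S^3\to\Omega^{2j}S^{2j+3}\to V_{j,p}$.

\begin{lemma}\label{lem:e}
The map $e$ does not extend over $Z_0=(QS^3)_{(p)}$.
\end{lemma}
\begin{proof}
Let $m=1+qp^j$. By Proposition~\ref{prop:v1}(1), $\pi_m\Phi(e)$ is identified with the composite of $j$ double suspensions
\[ \pi_m\Phi S^3\to\pi_m\Phi\Omega^2S^5\to\dots\to\pi_m\Phi\Omega^{2j}S^{2j+3}. \]
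By (2), each of these has cokernel of order at most $p$. So the composite has cokernel of order at most $p^j$. By (3), with $n=j+1$ and $a=p^j$, its target has order $p^{j+1}$. Hence $\pi_m\Phi(e)\ne0$. But $\pi_m\Phi Z_0=\pi_{qp^j-2}L_{K(1)}S^0$ vanishes by (4).
\end{proof}

\begin{thm}\label{thm:loops}
Let $j\ge0$.
\begin{enumerate}
\item For each odd prime $p$ we have $\epfl(V_{j,p})=2$ and $\nil(\Omega V_{j,p})=p$.
\item The $2j$-fold loop space $X=\Omega^{2j}Y_2(S^{2j+3})$ is $2$-connected and of finite type, with $\epfl(X)=2$ and $\nil(\Omega X)=\infty$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition~\ref{prop:calculus}, $(P_pS^{2j+3})_{(p)}$ has length at most $2$, and so does $V_{j,p}$ by Remark~\ref{rem:length}. Every map from $S^3$ to a $p$-local infinite loop space extends over $Z_0$, so Lemma~\ref{lem:e} shows that the length is exactly $2$. The same lemma and Corollary~\ref{cor:extend} show that the class is at least $p$. It is at most $p$ by (N2), applied to the $p$-excisive functor $K\mapsto\Omega^{2j}(P_p\Sigma^{2j+3}K)_{(p)}$.

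(2) Lemma~\ref{lem:conn} gives the connectivity and finite type, and Remark~\ref{rem:length} gives $\epfl(X)\le2$. For each odd $p$, Lemma~\ref{lem:versal} extends $S^{2j+3}\to(P_pS^{2j+3})_{(p)}$ over $Y_2(S^{2j+3})$. After looping, this factors $e$ as
\[ S^3\to X\to X_{(p)}\to V_{j,p}. \]
By Lemma~\ref{lem:e}, the map $S^3\to X_{(p)}$ does not extend over $Z_0$. So $X$ is not an infinite loop space, and Corollary~\ref{cor:extend} gives $\nil(\Omega X)\ge p$ for every odd $p$.
\end{proof}

\section{Rational spaces and free nilpotent Lie algebras}\label{sec:rational}

The examples so far depend on torsion in the layers of the Goodwillie tower. In this final section we show that length and class differ rationally as well, for a different reason.

Let $L=\bigoplus_{w\ge1}L_w$ be the free Lie algebra on a finite-dimensional rational vector space $U$, graded by weight. Put $R_m=\bigoplus_{w>m}L_w$ and $N_m=L/R_m$. The next lemma is part of the calculation of the third homology of free nilpotent groups by Igusa and Orr \cite{IO}, in the Lie algebra form given by Massuyeau \cite{Ma}. The case we need has a short proof.

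\begin{lemma}\label{lem:H3}
For $n\le m\le2n-1$, the map $H_3(N_m)\to H_3(N_n)$ is an isomorphism in weight $2n+1$. If $\dim U=2n+1$, these groups are nonzero in that weight.
\end{lemma}
\begin{proof}
We work in weight $2n+1$. Since $2n+1<2(m+1)$, a wedge of homogeneous elements of $L$ has at most one factor in $R_m$. So the kernel of the surjection of Chevalley--Eilenberg complexes $\Lambda^*L\to\Lambda^*N_m$ is $R_m\otimes\Lambda^{*-1}L$. Up to a shift, this is the complex that computes $H_*(L;R_m)$.

Because $L$ is free, $H_i(L)=0$ for $i\ge2$, and $H_1(L;M)=\ker(U\otimes M\to M)$ for any module $M$. In weight $2n+1$ the long exact sequence therefore gives
\[ H_3(N_m)\cong H_1(L;R_m)\cong\ker(U\otimes L_{2n}\to L_{2n+1}). \]
The last step uses $m<2n$. These isomorphisms are compatible as $m$ varies, which proves the first claim.

The multilinear part of a free Lie algebra on $w$ letters has dimension $(w-1)!$. So if $\dim U=2n+1$, the multilinear part of the kernel above has dimension
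\[ (2n+1)(2n-1)!-(2n)!=(2n-1)!. \qedhere \]
\end{proof}

\begin{thm}\label{thm:rational}
For every $n\ge1$ there is a simply connected rational space $X$, with finite-dimensional total homotopy, such that
\[ \epfl(X)\le n+1,\qquad\nil(\Omega X)\ge2n. \]
\end{thm}
\begin{proof}
Let $W$ be a wedge of $2n+1$ copies of $S^3$, and take $\dim U=2n+1$. The minimal Sullivan model of $W$ is the Chevalley--Eilenberg cochain algebra of $L$, with the dual of $L_w$ in degree $2w+1$ \cite{FHT}. So the Postnikov section
\[ W_m:=\tau_{\le2m+1}W_{\Q} \]
has $m$ nonzero homotopy groups, and $H^*(W_m;\Q)\cong H^*(N_m)$ compatibly with the projections. Here a class of weight $w$ in $H^i(N_m)$ has degree $2w+i$.

By Lemma~\ref{lem:H3} there is a class $u\in H^{4n+5}(W_n;\Q)$ whose pullback to $W_{2n-1}$ is nonzero. Let $X$ be the fibre of
\[ u\colon W_n\to K(\Q,4n+5). \]
The Postnikov tower of $W_n$ shows that $\epfl(X)\le n+1$. Since $H^{4n+5}(W;\Q)=0$, the map $W\to W_n$ lifts to a map $f\colon W\to X$.

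Next we identify the rational Goodwillie tower of $W$. By Proposition~\ref{prop:calculus}(1), the rational homotopy of $\mathbb{D}_kW$ is concentrated in degree $2k+1$. So $(P_mW)_{\Q}$ has no homotopy above degree $2m+1$. By Proposition~\ref{prop:calculus}(2), the map $W\to P_mW$ is $(2m+3)$-connected. Hence $(P_mW)_{\Q}\simeq W_m$ under $W$.

Suppose now that $\nil(\Omega X)\le2n-1$. By Proposition~\ref{prop:extend}, $f$ extends over $P_{2n-1}W$. As $X$ is rational, it then extends over $W_{2n-1}$. The composite
\[ W_{2n-1}\to X\to W_n \]
restricts to the natural map on $W$, so it is homotopic to the Postnikov projection. But $u$ vanishes on $X$, so its pullback to $W_{2n-1}$ is zero. This contradicts the choice of $u$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} G. Arone and M. Mahowald, \emph{The Goodwillie tower of the identity functor and the unstable periodic homotopy of spheres}, Invent. Math. 135 (1999), 743--788.
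\bibitem{BG} I. Berstein and T. Ganea, \emph{Homotopical nilpotency}, Illinois J. Math. 5 (1961), 99--130.
\bibitem{BD} G. Biedermann and W. G. Dwyer, \emph{Homotopy nilpotent groups}, Algebr. Geom. Topol. 10 (2010), 33--61.
\bibitem{Bo} A. K. Bousfield, \emph{On the telescopic homotopy theory of spaces}, Trans. Amer. Math. Soc. 353 (2001), 2391--2426.
\bibitem{CS} B. Chorny and J. Scherer, \emph{Goodwillie calculus and Whitehead products}, Forum Math. 27 (2015), 119--130.
\bibitem{CSV} C. Costoya, J. Scherer and A. Viruel, \emph{A torus theorem for homotopy nilpotent loop spaces}, Ark. Mat. 56 (2018), 53--71.
\bibitem{Da} D. M. Davis, \emph{Computing $v_1$-periodic homotopy groups of spheres and some compact Lie groups}, in Handbook of Algebraic Topology, North-Holland, 1995, 993--1048.
\bibitem{DF} E. Dror Farjoun, \emph{Two completion towers for generalized homology}, Contemp. Math. 265 (2000), 27--39.
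\bibitem{El} R. Eldred, \emph{Goodwillie calculus via adjunction and LS cocategory}, Homology Homotopy Appl. 18 (2016), no. 2, 31--58.
\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas, \emph{Rational Homotopy Theory}, Springer, 2001.
\bibitem{G2} T. G. Goodwillie, \emph{Calculus II: Analytic functors}, $K$-Theory 5 (1992), 295--332.
\bibitem{G3} T.G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.
\bibitem{IO} K. Igusa and K. E. Orr, \emph{Links, pictures and the homology of nilpotent groups}, Topology 40 (2001), 1125--1166.
\bibitem{Jo} B. Johnson, \emph{The derivatives of homotopy theory}, Trans. Amer. Math. Soc. 347 (1995), 1295--1321.
\bibitem{Ma} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012), 101--161.
\bibitem{Mc} C. A. McGibbon, \emph{Infinite loop spaces and Neisendorfer localization}, Proc. Amer. Math. Soc. 125 (1997), 309--313.
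\bibitem{Mi} H. Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. 120 (1984), 39--87.
\bibitem{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974), 1--79.
\bibitem{Th} R. D. Thompson, \emph{The $v_1$-periodic homotopy groups of an unstable sphere at odd primes}, Trans. Amer. Math. Soc. 319 (1990), 535--559.
\bibitem{To} H. Toda, \emph{Composition Methods in Homotopy Groups of Spheres}, Princeton University Press, 1962.
\end{thebibliography}

\end{document}
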